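\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Brill--Noether loci on $\mathbb{P}^2$ and del Pezzo surfaces]{Brill--Noether loci of moduli of semistable torsion free sheaves on $\mathbb{P}^2$ and del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{main}[theo]{Main Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
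\newcommand{\BN}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sl}{\mathcal{P}}
\newcommand{\ctop}{c_{\mathrm{top}}}

\begin{document}

\begin{abstract}
We give a numerical criterion for non-emptiness, and a formula for the dimension, of every Brill--Noether locus in the moduli of semistable torsion free sheaves on $\mathbb{P}^2$ and on anticanonically polarized del Pezzo surfaces. There is no restriction on the rank, the Chern classes or the number of sections. The answer is expressed by explicit Chern numbers of towers of Grassmann bundles over quiver moduli. We also prove a conjecture of X.~Wang on the number of irreducible components.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $X$ be a del Pezzo surface over $\C$ and $v$ a Chern character of positive rank. Let $\M(v)$ be the moduli stack of sheaves $E$ with $\ch(E)=v$ which are Gieseker semistable with respect to $-K_X$. We always assume $\M(v)\neq\emptyset$. The \emph{Brill--Noether loci} are the closed substacks
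$$\BN^k(v):=\{E\in\M(v)\mid h^0(E)\ge k\}.$$
The first questions about them are when they are non-empty and what their dimensions are.

For $X=\PP^2$ and $c_1=1$ these questions are answered by Yoshioka \cite[Theorem~5.8]{Y}. The locus $h^0(E)=k$ is a Grassmann bundle over an open subset of a moduli space of smaller rank. Ohkawa \cite{O2} recovered this from modules over a finite dimensional algebra, and described the flip along the Brill--Noether locus. The flips have since been understood for all Chern characters on $\PP^2$ (\cite{ABCH}, \cite{LZ}), but the Brill--Noether loci have not.

Gould, Lee and Liu \cite{GLL} found loci on $\PP^2$ with components of different dimensions. For a semistable sheaf of rank $r$ and slope $\mu\ge0$, Coskun, Huizenga and Raha \cite{CHR} proved the bound
$$h^0(E)\le\beta:=ra\left(\mu-\frac a2+\frac32\right),\qquad a:=\lfloor\mu\rfloor+1,$$
and studied the loci whose \emph{deficiency} $\beta-k$ is at most $a$. Wang \cite{W} treated deficiency at most $2a$ for $\chi\ll0$ and suitable slopes. As far as we know, no criterion valid for all $v$ and $k$ has been given, even on $\PP^2$.

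On curves, existence is proved by computing the class of a degeneracy locus \cite{KL}. This does not work directly here. The locus $\BN^k(v)$ usually has excess dimension, and it is often non-empty when its expected dimension is negative. The purpose of this paper is to show that the method does work, and gives a necessary and sufficient condition, once $h^0(E)$ is replaced by the whole Hilbert function of $E$.

\subsection{Main results}
We use a geometric helix $(G_i)_{i\in\Z}$ on $X$ of period $\ell$ with $G_0=\mo_X$, and the quiver $Q$ of irreducible morphisms between the $G_i$ (\S~\ref{s:helix}). For $X=\PP^2$ we have $G_i=\mo(i)$, $\ell=3$, and $Q$ has three arrows $i\to i+1$ for each $i$.

In \S~\ref{s:2} we attach to $v$ an integer $L\ge0$ and a smooth projective moduli space $A$ of representations of a quiver \emph{without relations}. It carries an ample class $\lambda$ and universal bundles $\N_i$ of rank $\alpha_i:=\chi(v\cdot\ch G_i)$ for $L-\ell<i\le L$. We put $f:=\sum\alpha_i^2$. These data are numerical, and for $\PP^2$ they are written down in (\ref{plane}).

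The \emph{Hilbert function} of $E\in\M(v)$ is
$$h_E(i):=h^0(E\otimes G_i),\qquad i\le L.$$
It belongs to an explicit finite set $\HH$ of functions (Definition~\ref{dH}), which we order pointwise. Given $h\in\HH$, we start from $A$ and take successively, for $i=L-\ell,L-\ell-1,\dots$, the Grassmann bundle with universal sequence
\begin{equation}\label{tower}
0\to\N_i\to\bigoplus_{a\colon i\to j}\N_j\to\QQ_i\to0,\qquad\rk\N_i=h(i).
\end{equation}
The sum runs over the arrows of $Q$ starting at $i$. After finitely many steps we reach a smooth projective variety $A(h)$. We put
\begin{equation}\label{dh}
d(h):=\sum_{\substack{a\colon i\to j\\ j\le L}}h(i)h(j)-\sum_{i\le L}h(i)^2-\sum_{i\le L-\ell}h(i+\ell)\Bigl(\sum_{a\colon i\to j}h(j)-h(i)\Bigr)
\end{equation}
and define the \emph{virtual degree} of $h$ by
\begin{equation}\label{deg}
\deg(h):=\int_{A(h)}\lambda^{f+d(h)}\prod_{i\le L-\ell}\ctop(\QQ_i^\vee\otimes\N_{i+\ell}).
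\end{equation}
We put $\deg(h):=0$ if $f+d(h)<0$. On $\PP^2$ we have
$$d(h)=-\sum_{i\le L}h(i)\bigl(h(i)-3h(i-1)+3h(i-2)-h(i-3)\bigr).$$
Proposition~\ref{trees} expresses the integer $\deg(h)$ as a finite sum over trees.

\begin{prop}\label{strata}
If the reduced substack $\M_h:=\{E\in\M(v)\mid h_E=h\}$ is non-empty, then it is smooth, irreducible and unirational of dimension $d(h)$.
\end{prop}

Here unirational means dominated by a rational variety. Our main theorem is the following.

\begin{main}\label{main}
For every $v$ and $k$ the following hold.
\begin{itemize}
\item[(1)] $\BN^k(v)\neq\emptyset$ if and only if $\deg(h)\neq0$ for some $h\in\HH$ with $h(0)\ge k$. In this case
$$\dim\BN^k(v)=\max\{d(h)\mid h\in\HH,\ h(0)\ge k,\ \deg(h)\neq0\}.$$
\item[(2)] More generally, let $\U\subset\HH$ be such that $h\in\U$ and $h\le h'$ imply $h'\in\U$. Then $\{E\in\M(v)\mid h_E\in\U\}$ is non-empty if and only if $\deg(h)\neq0$ for some $h\in\U$. Its dimension is the maximum of $d(h)$ over these $h$.
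\item[(3)] The maximal Hilbert functions of sheaves in $\M(v)$ are exactly the maximal elements of $\{h\in\HH\mid\deg(h)\neq0\}$.
\end{itemize}
\end{main}

In particular the optimal upper bound for $h^0(E)$ on $\M(v)$ is
$$\max\{h(0)\mid\deg(h)\neq0\}.$$
On $\PP^2$ there is also a version for Bridgeland moduli, which applies to the flips of $\M(v)$ (\S~\ref{s:flips}).

\begin{coro}\label{cor}
The following hold.
\begin{itemize}
\item[(1)] Every irreducible component of $\BN^k(v)$ is the closure of some $\M_h$, and hence is unirational.
\item[(2)] Non-emptiness and the dimension of $\BN^k(v)$ are invariant under deformations of the del Pezzo surface $X$.
\end{itemize}
\end{coro}

Hilbert functions also separate components. Let $p(i)$ be the number of partitions of $i$.

\begin{theo}\label{comp}
Let $X=\PP^2$, $n\ge1$ and $m\ge\max(2,2n-2)$. Let $v$ have rank $2m$, $c_1=m+1$ and $\chi\ll0$. Then $\BN^{3m+1-n}(v)$ has at least
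$$p(0)+p(1)+\dots+p(n-1)$$
irreducible components containing slope stable vector bundles.
\end{theo}

Here $a=1$ and the deficiency is $n$. Since the sum is at least $n$, this proves \cite[Conjecture~1.5]{W}. In fact the number of components grows faster than any polynomial in the deficiency.

We state the limits of these results. The criterion is the non-vanishing of an alternating sum whose size grows quickly with $v$, and we do not reduce it to a system of inequalities. It does not decide whether an arbitrary non-maximal stratum $\M_h$ is empty, and it does not list all irreducible components.

For Hilbert schemes of points on $\PP^2$, smoothness and irreducibility of the strata are due to Gotzmann \cite{Go}. For bundles on $\PP^2$, families with a fixed resolution were studied by Bohnhorst and Spindler \cite{BoS}. Moduli of graded modules with their obstruction theory appear in \cite{BCHR}, and our passage from sheaves to modules follows \cite{O1} and \cite{O2}. The new point is that each $\M_h$ has, after framing, a projective compactification which is the zero scheme of a vector bundle, and that excess components cannot contribute when $h$ is extremal.

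The paper is arranged in the following way. In \S~\ref{s:2} we describe $\M(v)$ by modules and define $A$. In \S~\ref{s:3} we construct the compactifications and prove the results above. The Appendix proves Proposition~\ref{king} by means of Bridgeland stability.

\medskip
\noindent\textbf{Notation.}
Dimensions are dimensions of stacks. For a locus of stable sheaves, the dimension in the moduli scheme is larger by one. We put $\omega:=\mo_X(K_X)$ and $H:=-K_X$, except that on $\PP^2$ we take for $H$ the class of a line. The slope is $\mu(E):=c_1(E)\cdot H/(H^2\rk E)$. Paths in a quiver are composed as maps, from right to left. An arrow and its action on a representation are denoted by the same letter.

\section{$\M(v)$ as moduli of $B$-modules}\label{s:2}

\subsection{Helices}\label{s:helix}
Put $\ell:=\rk K(X)$ and $\tau i:=i+\ell$. A \emph{geometric helix} is a sequence $(G_i)_{i\in\Z}$ of vector bundles such that any $\ell$ consecutive members form a full exceptional collection, $G_{\tau i}=G_i\otimes\omega^{-1}$, and $\Ext^q(G_i,G_j)=0$ for $i<j$ and $q>0$. Every del Pezzo surface has a geometric helix containing $\mo_X$ (\cite{KN}, \cite[\S~8]{BS}).

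Each $G_i$ is slope stable. Indeed, by Serre duality its restriction to a smooth anticanonical curve is simple, hence stable.

If $\Hom(G_i,G_{i+1})=0$, then interchanging $G_{i+n\ell}$ and $G_{i+1+n\ell}$ for all $n$ gives another geometric helix. We call a finite sequence of such operations a \emph{reordering}. We always index the result so that $G_0=\mo_X$.

\begin{prop}\label{cy}
There is a $\tau$-invariant quiver $Q$ with vertex set $\Z$, all of whose arrows $i\to j$ satisfy $i<j<\tau i$. For each pair of arrows $b\colon k\to i$, $a\colon i\to j$ there is a linear combination $p_{ba}$ of paths from $j$ to $\tau k$, such that the following hold.
\begin{itemize}
\item[(1)] For each arrow $a\colon i\to j$ we have an equality of combinations of paths from $j$ to $\tau i$,
$$\rho_a:=\sum_{b\colon k\to i}\tau(b)\,p_{ba}=\sum_{c\colon j\to m}p_{ac}\,c.$$
\item[(2)] The path category of $Q$ modulo the relations $\rho_a$ is the full subcategory of $\operatorname{Coh}(X)$ with objects $G_i$.
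\item[(3)] For each $i$ the following sequence is exact:
\begin{equation}\label{kos}
0\to G_i\xrightarrow{(a)}\bigoplus_{a\colon i\to j}G_j\xrightarrow{(p_{ba})}\bigoplus_{b\colon k\to i}G_{\tau k}\xrightarrow{(\tau b)}G_{\tau i}\to0.
\end{equation}
\end{itemize}
\end{prop}

On $\PP^2$ the $\rho_a$ are the commutators of the three coordinates, and (\ref{kos}) is the Koszul complex.

\begin{proof}
Put $T:=G_1\oplus\dots\oplus G_\ell$. By \cite[Appendix~A]{TV} and \cite[Theorem~6.10]{Ke}, the graded algebra $\bigoplus_{n\ge0}\Hom(T,T\otimes\omega^{-n})$ is quasi-isomorphic to the Ginzburg dg algebra of a quiver with a potential $W$ of degree one. This quiver consists of the quiver of $\End(T)$ in degree zero, and of one reversed arrow of degree one for each minimal relation.

Let $Q$ be its $\Z$-covering, and let $\rho_a$ and $p_{ba}$ be the lifts of the first and second cyclic derivatives of $W$. This gives (1) and (2).

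Since the Ginzburg algebra has cohomology only in degree zero, the standard complex of each simple module is a projective resolution \cite[\S~5]{Gi}. So $\Hom(G_m,-)$ takes (\ref{kos}) to an exact sequence for $m\neq\tau i$. For $m\le i$ there are no higher Ext groups from $G_m$ to the terms of (\ref{kos}), and these $G_m$ generate $D^b(X)$. This gives (3).
\end{proof}

\subsection{Semistable $B$-modules}
For an integer $L$ we put
$$I:=\{L-\ell+1,\dots,L\},\qquad B:=\End\Bigl(\bigoplus_{i\in I}G_i\Bigr).$$
A left $B$-module is a representation of the full subquiver $Q_I$ on $I$ satisfying the relations $\rho_a$ with both ends in $I$. By \cite{Bo} the functor
$$\Phi(E):=\bigoplus_{i\in I}\mathbf R\Gamma(X,E\otimes G_i)$$
is an equivalence $D^b(X)\cong D^b(B)$.

For $\theta\in\R^I$ we put $\theta(N):=\sum\theta_i\dim N_i$. Following King \cite{Ki}, a representation $N$ is \emph{$\theta$-semistable} if $\theta(N)=0$ and $\theta(F)\ge0$ for all subrepresentations $F\subset N$.

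\begin{prop}\label{king}
After a reordering of the helix, there exist $L\ge0$ and $\theta\in\Z^I$ such that $\Phi$ identifies $\M(v)$ with the stack of $\theta$-semistable $B$-modules of dimension vector $\alpha=(\chi(v\cdot\ch G_i))_{i\in I}$. The reordering, $L$ and $\theta$ can be computed from $v$ and the $\ch G_i$.

For $X=\PP^2$ and Chern classes $(r,c_1,c_2)$ we may take $G_i=\mo(i)$ and any integer $L\ge0$ with
\begin{equation}\label{plane}
\begin{split}
L&\ge2rc_2-(r-1)c_1^2-\frac{c_1}r+4,\\
\theta&=(-3\alpha_{L-1}-\alpha_L,\ 3\alpha_{L-2}-3\alpha_L,\ \alpha_{L-2}+3\alpha_{L-1}).
\end{split}
\end{equation}
\end{prop}

This is proved in the Appendix. From now on we fix such data. We call a vertex $i$ \emph{low} if $i\le L-\ell$.

\subsection{Framed modules}\label{s:framed}
To include the case of strictly semistable sheaves we add a framing, as in \cite{ER}. We adjoin to $Q_I$ a vertex $\infty$ of dimension one, with $\alpha_i$ arrows $\infty\to i$ for each $i\in I$. A representation is then a representation $N$ of $Q_I$ together with linear maps $s_i\colon\C^{\alpha_i}\to N_i$. With $|\alpha|:=\sum\alpha_i$ we put
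$$\hat\theta_i:=(|\alpha|+1)\theta_i+1,\qquad\hat\theta_\infty:=-|\alpha|.$$
The weight $\hat\theta$ vanishes on $(\alpha,1)$ and on no smaller non-zero dimension vector. A pair $(N,s)$ is $\hat\theta$-stable if and only if $N$ is $\theta$-semistable and no proper $F\subset N$ with $\theta(F)=0$ contains the images of all $s_i$.

Let $A$ be the moduli space of $\hat\theta$-stable pairs, with no relations imposed. By \cite{Ki} it is smooth and projective, it has universal bundles $\N_i$ $(i\in I)$ with $\N_\infty=\mo_A$, and
$$\lambda:=\sum_{i\in I}\hat\theta_i\,c_1(\N_i)$$
is ample.

Let $P\subset A$ be the closed subscheme defined by the relations of $B$. By Proposition~\ref{king}, $P$ is an open subset of a vector bundle of rank $f=\sum\alpha_i^2$ over $\M(v)$. It contains all pairs whose $s_i$ are isomorphisms. Hence $P$ is a projective scheme with a smooth surjective morphism
\begin{equation}\label{atlas}
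P\to\M(v)
\end{equation}
of relative dimension $f$.

\section{Proof of Main Theorem~\ref{main}}\label{s:3}

\subsection{Hilbert functions}
Let $Q_{\le L}$ be the full subquiver of $Q$ on the vertices $i\le L$. Its relations are the $\rho_a$ for the arrows $a$ starting at low vertices. For a representation $N$ satisfying these relations and a low vertex $i$, we have a complex
\begin{equation}\label{sat}
0\to N_i\xrightarrow{(a)}\bigoplus_{a\colon i\to j}N_j\xrightarrow{(p_{ba})}\bigoplus_{b\colon k\to i}N_{\tau k}.
\end{equation}
Indeed the composite has components $\rho_b$. All vertices $j$ and $\tau k$ occurring here lie strictly between $i$ and $\tau i$. We say that $N$ is \emph{saturated} if (\ref{sat}) is exact for every low $i$.

For $E\in\M(v)$ we put $\Gamma(E)_i:=H^0(E\otimes G_i)$. The sequence (\ref{kos}) of vector bundles stays exact after tensoring with $E$. Therefore the representation $\Gamma(E)$ is saturated.

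\begin{defi}\label{dH}
Let $\HH$ be the set of functions $h\colon\Z_{\le L}\to\Z_{\ge0}$ such that
\begin{itemize}
\item $h(i)=\alpha_i$ for $i\in I$,
\item $h(i)\le\sum_{a\colon i\to j}h(j)$ for every low $i$,
\item $h(i)=0$ if $\mu(v)+\mu(G_i)<0$.
\end{itemize}
\end{defi}

This set is finite. It contains every $h_E$, by exactness of (\ref{sat}) and slope semistability of $E$ and $G_i^\vee$. We write $P_h\subset P$ for the inverse image of $\M_h$ under (\ref{atlas}). It is locally closed by semicontinuity.

\subsection{The obstruction bundle}
Fix $h\in\HH$. The tower $A(h)$ defined by (\ref{tower}) parametrizes framed representations $N$ of $Q_{\le L}$ of dimension vector $h$, with no relations imposed, such that
\begin{itemize}
\item the restriction to $I\cup\{\infty\}$ is $\hat\theta$-stable,
\item $N_i\to\bigoplus_{a\colon i\to j}N_j$ is injective for every low $i$.
\end{itemize}
It is the quotient of an open subset of an affine space by a free action of $\prod_i\GL(h(i))$. Let $Z(h)\subset A(h)$ be the closed subscheme defined by the relations.

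\begin{lemm}\label{obs}
$Z(h)$ is the zero scheme of a section of a vector bundle $\E$ on $A(h)$. This bundle has a filtration with factors $\QQ_i^\vee\otimes\N_{\tau i}$, one for each low $i$. Hence
$$\dim A(h)-\rk\E=f+d(h),\qquad\deg(h)=\int_{A(h)}\lambda^{f+d(h)}\ctop(\E).$$
\end{lemm}

\begin{proof}
For low $i$ we put
$$\mathcal R_i:=\bigoplus_{a\colon i\to j}\N_j^\vee\otimes\N_{\tau i},\qquad\mathcal R'_i:=\N_i^\vee\otimes\N_{\tau i}.$$
By definition $Z(h)$ is the zero scheme of the section $\rho=(\rho_a)$ of $\bigoplus\mathcal R_i$. We define $D\colon\bigoplus\mathcal R_i\to\bigoplus\mathcal R'_i$ by
$$D(y)_i:=\sum_{a\colon i\to j}y_a\,a-\sum_{b\colon k\to i}\tau(b)\,y_b.$$
By Proposition~\ref{cy}~(1), both sums are equal to $\sum_{a,b}\tau(b)\,p_{ba}\,a$ when $y=\rho$. This is an identity of paths, so $D(\rho)=0$ on the whole of $A(h)$.

The second sum involves only the $\mathcal R_k$ with $k<i$. Thus $D$ is block triangular, and its diagonal block $\mathcal R_i\to\mathcal R'_i$ is the restriction to the subbundle $\N_i\subset\bigoplus\N_j$. This block is surjective with kernel $\QQ_i^\vee\otimes\N_{\tau i}$. Therefore $D$ is surjective, and $\E:=\ker D$ is a subbundle which contains $\rho$ and has the required filtration.

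Finally, $\dim A(h)-f$ is given by the first two terms of (\ref{dh}), and $-\rk\E$ by the third.
\end{proof}

\subsection{The morphism $Z(h)\to P$}
Restriction to $I\cup\{\infty\}$ defines a projective morphism $\pi\colon Z(h)\to P$.

\begin{lemm}\label{sub}
Let $N\in Z(h)$, and let $E\in\M(v)$ be the sheaf corresponding to $\pi(N)$. Then the identifications $N_i=\Gamma(E)_i$ for $i\in I$ extend uniquely to an embedding $N\subset\Gamma(E)$. In particular $h\le h_E$. Equality holds if and only if $N$ is saturated.
\end{lemm}

\begin{proof}
We use descending induction on a low vertex $i$. Suppose that the embedding is defined at all vertices larger than $i$. The space $N_i$ is a subspace of the kernel of $(p_{ba})$ for $N$. This kernel is contained in the kernel of $(p_{ba})$ for $\Gamma(E)$, which is $\Gamma(E)_i$. This gives the unique embedding at $i$ compatible with the arrows.

If $N$ is saturated, the same induction shows $N=\Gamma(E)$. Conversely, if $h=h_E$ then $N=\Gamma(E)$ is saturated.
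\end{proof}

Let $Z^\circ(h)\subset Z(h)$ be the open subscheme of saturated representations. By the lemma we have set theoretically
\begin{equation}\label{image}
Z^\circ(h)=\pi^{-1}(P_h),\qquad\pi\bigl(Z(h)\setminus Z^\circ(h)\bigr)\subset\bigcup_{h'>h}P_{h'}.
\end{equation}

\subsection{The strata}

\begin{lemm}\label{smooth}
The morphism $\pi$ induces an isomorphism $Z^\circ(h)\cong P_h$. If this scheme is non-empty, then it is smooth, irreducible and unirational of dimension $f+d(h)$.
\end{lemm}

\begin{proof}
Assume $Z^\circ(h)\neq\emptyset$, and put $N_i:=\C^{h(i)}$. For $n\le L$, let $Y_n$ be the scheme of linear maps attached to the arrows with target $\le n$, such that the relations with target $\le n$ hold and (\ref{sat}) is exact whenever $\tau i\le n$. It is a point for $n\ll0$.

We compare $Y_n$ with $Y_{n-1}$. Write $n=\tau i$. The complex (\ref{sat}) for this $i$ is already defined on $Y_{n-1}$, and it is exact on an open subscheme $U\subset Y_{n-1}$. On $U$ the cokernel $\mathcal C$ of $(p_{ba})$ is locally free of rank
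$$\sum_{b\colon k\to i}h(\tau k)-\Bigl(\sum_{a\colon i\to j}h(j)-h(i)\Bigr).$$
The arrows with target $n$ are the $\tau(b)$ for $b\colon k\to i$. The relations with target $n$ are $\rho_a=\sum_b\tau(b)\,p_{ba}$ for $a\colon i\to j$. They say exactly that $(\tau b)$ factors through $\mathcal C$. So $Y_n$ is the total space of the vector bundle $\mathcal C^\vee\otimes N_n$ over $U$.

It follows that $Y_L$ is smooth, irreducible and rational. Adding the ranks gives $\dim Y_L=d(h)+\sum h(i)^2$. The scheme $Z^\circ(h)$ is the quotient of an open subset of $Y_L\times\C^f$ by a free action of $\prod\GL(h(i))$. So it has the stated properties.

It remains to construct an inverse of $\pi$ over $P_h$. Start from the universal bundles at the vertices of $I$, and take successively the kernels of the maps $(p_{ba})$. These maps have constant rank on the reduced scheme $P_h$, since $\Gamma(E)$ is saturated with dimension vector $h$. Hence the kernels are subbundles, and they define a morphism $P_h\to Z^\circ(h)$. It is inverse to $\pi$ by Lemma~\ref{sub}.
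\end{proof}

Since (\ref{atlas}) is smooth and surjective of relative dimension $f$, this proves Proposition~\ref{strata}. The locus $\BN^k(v)$ is a finite union of strata, so Corollary~\ref{cor}~(1) follows.

\subsection{Virtual degrees}
The scheme $Z(h)$ may have components of dimension larger than $f+d(h)$. By Lemma~\ref{obs} and \cite[\S~14.1]{F}, it carries a localized top Chern class
$$\zeta_h\in\operatorname{CH}_{f+d(h)}\bigl(Z(h)\bigr)$$
whose image in $A(h)$ is $\ctop(\E)$. Thus
\begin{equation}\label{push}
\deg(h)=\int_P\lambda^{f+d(h)}\cap\pi_*\zeta_h.
\end{equation}

\begin{lemm}\label{key}
For $h\in\HH$ the following hold.
\begin{itemize}
\item[(1)] If $\deg(h)\neq0$, then there exists $h'\ge h$ with $\M_{h'}\neq\emptyset$ and $d(h')\ge d(h)$.
\item[(2)] Assume that $\M_h\neq\emptyset$, and that $d(h')<d(h)$ for every $h'>h$ with $\M_{h'}\neq\emptyset$. Then $\deg(h)$ is the $\lambda$-degree of the closure of $P_h$. In particular $\deg(h)>0$.
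\end{itemize}
\end{lemm}

\begin{proof}
(1) By (\ref{push}), the image $\pi(Z(h))$ is non-empty of dimension at least $f+d(h)$. By (\ref{image}) it is contained in $\bigcup_{h'\ge h}P_{h'}$. The claim follows from Lemma~\ref{smooth}.

(2) By Lemma~\ref{smooth}, $Z^\circ(h)$ is smooth of the expected dimension. So $\zeta_h$ restricts to its fundamental class, and we can write
$$\zeta_h=\bigl[\,\overline{Z^\circ(h)}\,\bigr]+\zeta',$$
where $\zeta'$ is supported on $Z(h)\setminus Z^\circ(h)$. By (\ref{image}) and the assumption, the image of this set has dimension less than $f+d(h)$. Hence $\pi_*\zeta'=0$ and $\pi_*\zeta_h=[\,\overline{P_h}\,]$. Since $\lambda$ is ample, the claim follows from (\ref{push}).
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
We first prove (2). Put $\M_\U:=\bigcup_{h\in\U}\M_h$. If $h\in\U$ and $\deg(h)\neq0$, then Lemma~\ref{key}~(1) shows that $\M_\U$ is non-empty of dimension at least $d(h)$.

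Conversely assume $\M_\U\neq\emptyset$. By Proposition~\ref{strata} there exists $h\in\U$ with $\M_h\neq\emptyset$ and $d(h)=\dim\M_\U$. Choose $h$ maximal among such functions. Every $h'>h$ lies in $\U$, so $\M_{h'}$ is empty or has smaller dimension. Lemma~\ref{key}~(2) gives $\deg(h)>0$. This proves (2).

Statement (1) is the case $\U=\{h\mid h(0)\ge k\}$.

For (3), a maximal Hilbert function has positive virtual degree by Lemma~\ref{key}~(2). By Lemma~\ref{key}~(1), every $h$ with $\deg(h)\neq0$ is bounded above by a Hilbert function. So the two sets have the same maximal elements.
\end{proof}

\subsection{A formula for virtual degrees}
Put $M:=1+\sum_{i\text{ low}}h(i)$. We define a weight $w$ on the vertices of the framed quiver by
$$w_i:=M\hat\theta_i\ \ (i\in I),\qquad w_i:=-1\ \ (i\text{ low}),\qquad w_\infty:=M\hat\theta_\infty+M-1.$$
Let $Q^h$ be the quiver with vertices $\infty$ and $(i,p)$ for $i\le L$, $1\le p\le h(i)$. Each arrow $i\to j$ of $Q_{\le L}$ gives one arrow $(i,p)\to(j,q)$ for all $p,q$. For $i\in I$ there are $\alpha_i$ arrows $\infty\to(i,p)$. The vertex $(i,p)$ has weight $w_i$.

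We call a spanning tree $T$ of the underlying graph \emph{stable} if every non-empty proper set of vertices, from which no arrow of $T$ goes out, has positive weight.

We take a variable $x_{i,p}$ for each vertex and put $x_\infty:=0$. For each arrow $e$ of $Q^h$ we put
$$y_e:=x_{\mathrm{target}(e)}-x_{\mathrm{source}(e)}+u_e,$$
where the $u_e$ are distinct powers of $2$. For a spanning tree $T$, let $x^T$ be the unique solution of the equations $y_e=0$ $(e\in T)$. For low $i$, let $g_i(z)$ be the quotient in the division of polynomials in $z$ of
$$\prod_{a\colon i\to j}\prod_p(z-x_{j,p})\qquad\text{by}\qquad\prod_p(z-x_{i,p}).$$
For $f+d(h)\ge0$ we put
$$\Theta_h(x):=\Bigl(\sum_{i\in I}\sum_p\hat\theta_ix_{i,p}\Bigr)^{f+d(h)}\prod_{i\le L}\prod_{p\neq q}(x_{i,p}-x_{i,q})\prod_{i\text{ low}}\prod_qg_i(x_{\tau i,q}).$$

\begin{prop}\label{trees}
If $f+d(h)\ge0$, then
$$\deg(h)=\frac1{\prod_ih(i)!}\sum_{T\ \mathrm{stable}}\frac{\Theta_h(x^T)}{\prod_{e\notin T}y_e(x^T)}.$$
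\end{prop}

\begin{proof}
Let $F$ be a non-zero proper subrepresentation of a framed representation of $Q_{\le L}$, and let $F'$ be its restriction to $I\cup\{\infty\}$. If $F'=0$ then $w(F)<0$. If $F'$ is everything then $w(F)>0$. Otherwise $w(F)$ is non-zero with the sign of $\hat\theta(F')$. It follows that $A(h)$ is the moduli space of $w$-stable representations.

The same computation shows that semistability and stability coincide for the maximal torus of $\prod\GL(h(i))$. The quotient by this torus is the smooth projective toric variety $A^{\mathrm{ab}}$ of stable representations of $Q^h$ with one-dimensional spaces at all vertices.

Regard the $x_{i,p}$ as Chern roots of $\N_i$. Then $\ctop(\QQ_i^\vee\otimes\N_{\tau i})=\prod_qg_i(x_{\tau i,q})$. By Martin's formula \cite[Theorem~B]{Mar} (see also \cite{ES}), an integral over $A(h)$ equals the integral over $A^{\mathrm{ab}}$ of the same class times the product of all roots, divided by the order of the Weyl group. Hence
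$$\deg(h)=\frac1{\prod_ih(i)!}\int_{A^{\mathrm{ab}}}\Theta_h.$$
We apply localization for the torus which rescales the arrows. Its fixed points are the stable spanning trees $T$. At such a point $x$ restricts to $x^T$, and the tangent weights are the $y_e(x^T)$ for $e\notin T$. These are signed sums of distinct $u_e$, so they are non-zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}~(2)]
Consider a smooth family of del Pezzo surfaces. Exceptional bundles are unobstructed, so a geometric helix on one fiber extends to the nearby fibers, \'etale locally on the base. The required Ext groups still vanish, by semicontinuity and relative Serre vanishing. An exceptional collection of length $\ell$ is full by \cite[Theorem~6.11]{KO}. So we get geometric helices with the same Chern characters.

By \cite[Theorem~1.7]{BS} the quiver $Q/\tau$ has no loops or $2$-cycles. Hence it is determined by the Euler form, and $Q$ is the same on the nearby fibers. By Proposition~\ref{king} we can use the same reordering, $L$ and $\theta$. Then $\HH$, $d(h)$ and $\deg(h)$ are the same, since the relations do not enter their definitions. The claim follows from Main Theorem~\ref{main}.
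\end{proof}

\subsection{The number of components}
We prove Theorem~\ref{comp}. Let $X=\PP^2$ and $k:=3m+1-n$.

Fix a smooth conic $C$. For $d\ge1$ take $2d+1$ forms of degree $d$, without common zeros, which restrict to a basis of $H^0(\mo_{\PP^2}(d)|_C)$. They define a vector bundle
$$F_d:=\coker\bigl(\mo(-d)\to\mo^{\oplus(2d+1)}\bigr).$$
Its restriction to $C\cong\PP^1$ is $\mo_{\PP^1}(1)^{\oplus2d}$. Hence $F_d$ is slope semistable of slope $\frac12$.

Take $1\le e\le n$ and a partition of $n-e$. Since $m+1-n\ge n-1$, we can write this partition as $(d_j-1)_{1\le j\le m+1-n}$ with $1\le d_j\le n$. Then $\sum d_j=m+1-e$, and
$$F:=\bigoplus_jF_{d_j}\oplus\mo^{\oplus(2e-2)}$$
has rank $2m$, $c_1=m+1-e$ and $h^0=k$. All its subsheaves have slope at most $\frac12$.

Let $D$ be a smooth curve of degree $e$, and $\Lambda\subset F|_D$ a line subbundle. The kernel $E$ of $F(D)\to(F|_D/\Lambda)(D)$ is a vector bundle with $c_1=m+1$, and there is an exact sequence
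\begin{equation}\label{elem}
0\to F\to E\to\Lambda(D)\to0.
\end{equation}

\begin{lemm}
For every sufficiently negative value of $\deg\Lambda$, we can choose $\Lambda$ so that $E$ is slope stable.
\end{lemm}

\begin{proof}
Since $\mu(E)>\frac12$, it suffices to exclude saturated subsheaves $0\neq E'\subsetneq E$ of slope greater than $\frac12$. For such $E'$, the sheaf $F':=E'\cap F$ is saturated in $F$ and differs from $E'$. So $\Lambda$ is contained in the saturation of $F'|_D$ in $F|_D$, and $c_1(F')=c_1(E')-e>-e$.

The proper saturated subsheaves $F'\subset F$ with $c_1(F')>-e$ form a bounded family \cite[Lemma~1.7.9]{HL}. The saturations of their restrictions are therefore proper subbundles of $F|_D$ parametrized by a scheme of finite type. Let $q$ be its dimension, which does not depend on $\Lambda$.

Fix distinct points $x_0,\dots,x_q\in D$ and general lines in the fibers $F_{x_i}$. Containing one of these lines is a non-trivial condition on that line, so by a dimension count none of our subbundles contains all $q+1$ of them.

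Let $\Lambda$ be a line bundle with $\deg\Lambda\ll0$. Then $\Lambda^\vee\otimes F|_D(-\sum x_i)$ is globally generated of rank at least two and has no $H^1$. So there is a nowhere vanishing map $\Lambda\to F|_D$ passing through the chosen lines. For this subbundle no $E'$ as above exists.
\end{proof}

As $\deg\Lambda$ varies, $\chi(E)$ takes every sufficiently negative value. There are finitely many choices of $e$ and of the partition. So for $\chi\ll0$ each choice gives a stable bundle $E\in\M(v)$ with $H^0(\Lambda(D)\otimes\mo(n))=0$. By (\ref{elem}), for $0\le i\le n$ the multiplication map
$$H^0(E)\otimes H^0(\mo(i))\to H^0(E(i))$$
is surjective, and
\begin{equation}\label{hilb}
h^0(E(i))=k\binom{i+2}2-\sum_jh^0(\mo(i-d_j)).
\end{equation}

Let $E_1$ be a general member of a component of $\BN^k(v)$ through $E$. Near $E$ we have $h^0=k$ on this component, so the rank of the multiplication map is lower semicontinuous there. This gives $h^0(E_1(i))\ge h^0(E(i))$ for $0\le i\le n$. The opposite inequality holds by upper semicontinuity.

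Thus the component determines the numbers (\ref{hilb}). These determine the $d_j$, and hence $e$ and the partition. So different choices lie on different components, and there are $\sum_{e=1}^np(n-e)$ choices. This proves Theorem~\ref{comp}.

\appendix
\section{Proof of Proposition~\ref{king}}

\subsection{Bridgeland stability and $B$-modules}
Let $\sigma=(\Sl,Z)$ be a stability condition on $D^b(X)$, with slicing $\Sl$ and central charge $Z$. Assume $Z(v)\in\R_{>0}\exp(\sqrt{-1}\pi\phi)$, and put
$$\theta:=-\operatorname{Im}\bigl(Z(\,\cdot\,)\overline{Z(v)}\bigr).$$
We identify $D^b(X)$ with $D^b(B)$ by $\Phi$, and denote the standard t-structure of $D^b(B)$ by $(D^{\le0},D^{\ge0})$. The next lemma is a variant of the comparison in \cite{O1}.

\begin{lemm}\label{compare}
Assume that $G_i^\vee[1]\in\Sl(>\phi)$ and $G_{\tau i}^\vee[1]\in\Sl(<\phi)$ for all $i\in I$. Then $\Sl(\phi)$ is the category of $\theta$-semistable $B$-modules.
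\end{lemm}

\begin{proof}
By Serre duality we have
$$H^q(F\otimes G_i)=\Hom(G_i^\vee[-q],F)=\Hom(F,G_{\tau i}^\vee[2-q])^\vee.$$
Hence $\Sl(\ge\phi)\subset D^{\le0}$ and $\Sl(\le\phi)\subset D^{\ge0}$. So objects of $\Sl(\phi)$ are modules, and every module lies in $\Sl((\phi-1,\phi+1))$.

For a module $N$, take the triangle $N'\to N\to N''$ with $N'\in\Sl(>\phi)$ and $N''\in\Sl(\le\phi)$. By the long exact sequence it is a short exact sequence of modules. We have $\theta(N')<0$ unless $N'=0$, and $\theta(N'')>0$ unless $N''\in\Sl(\phi)$.

If $N$ is $\theta$-semistable, then $N'=0$. Since $\theta(N)=0$, we get $N\in\Sl(\phi)$. Conversely let $N\in\Sl(\phi)$ and let $F\subset N$ be a submodule. The inclusion $F'\to N$ is zero for reasons of phase. So $F=F''$ and $\theta(F)\ge0$.
\end{proof}

\subsection{Geometric stability}
For $s\in\R$ and $t>0$, let $\sigma_{s,t}$ be the usual geometric stability condition. Its heart is the tilt of $\operatorname{Coh}(X)$ at slope $s$, and its central charge is $Z=-\int_Xe^{-zH}\ch$ with $z=s+\sqrt{-1}\,t$. For a class of rank $r\neq0$ and slope $\mu$ we have
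\begin{equation}\label{charge}
Z=-\frac{rH^2}2\bigl((\mu-z)^2-\Delta\bigr),\qquad\Delta:=\mu^2-\frac{2\ch_2}{rH^2}.
\end{equation}
We use the following standard facts for a class $v$ with $r>0$ and $\Delta\ge0$ (\cite{Ma}, \cite[\S~6]{MS}).
\begin{itemize}
\item The numerical walls in the region $s<\mu$ are nested semicircles which cover the region. Their endpoints $\beta_-<\beta_+$ satisfy $(\mu-\beta_-)(\mu-\beta_+)=\Delta$.
\item Stability and semistability of an object are constant along each of its numerical walls.
\item For $s<\mu$, an object of class $v$ in the heart is semistable for all $t\gg0$ if and only if it is a Gieseker semistable sheaf. Here we use that $K_X$ is proportional to $H$.
\end{itemize}

\begin{lemm}\label{large}
Put $R(v):=1+r^2H^2\Delta/2$. Assume that $s<\mu$ and that $(s,t)$ lies on a numerical wall of radius greater than $R(v)$, for example that $t>R(v)$. Then the $\sigma_{s,t}$-semistable objects of class $v$ in the heart are the Gieseker semistable sheaves.
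\end{lemm}

\begin{proof}
We show that no actual wall has radius $R>R(v)$. Let $F_j$ be the Jordan--H\"older factors of a semistable object on such a wall, and $r_j$ their ranks. They lie in the heart along the whole wall. So the functions $b_j(s):=c_1(F_j)\cdot H/H^2-sr_j$ are non-negative at both endpoints, and
$$\sum_jb_j(\beta_+)=r(\mu-\beta_+)\le\frac{r\Delta}{2R}<\frac1{rH^2}.$$
If $r_j<0$ then $b_j(\beta_+)\ge2R$, and if $r_j=0$ then $b_j(\beta_+)\ge1/H^2$. Both are impossible. Thus $0<r_j\le r$ and
$$\mu(F_j)\ge\beta_+>\mu-\frac1{r^2H^2}.$$
Since $\mu-\mu(F_j)$ is an integer multiple of $1/(rr_jH^2)$, we get $\mu(F_j)\ge\mu$ for all $j$. So all slopes are equal to $\mu$. As the phases are also equal, every $(\rk,c_1\cdot H,\ch_2)(F_j)$ is proportional to that of $v$. Hence the wall is not an actual wall.
\end{proof}

\subsection{Proof of Proposition~\ref{king}}
The bundles $G_i$ and $G_i^\vee$ are slope stable, and $R(G_i)=R(G_i^\vee)$ is periodic in $i$. Choose a rational $s<\mu(v)$ different from all $\mu(G_i^\vee)$, and a rational $t$ larger than $R(v)$ and all $R(G_i)$.

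Every $G_i^\vee$ is then $\sigma_{s,t}$-semistable. For $s<\mu(G_i^\vee)$ this is Lemma~\ref{large}. For $s>\mu(G_i^\vee)$ it follows from the same lemma for $G_i$, because the derived dual exchanges $\sigma_{s,t}$ and $\sigma_{-s,t}$ on objects of non-integral phase \cite{Mz}. Let $\psi_i\in(0,2)$ be the phase of $G_i^\vee[1]$, and $\phi\in(0,1)$ the phase of $v$.

By (\ref{charge}) we have $\psi_i>1$ whenever $\mu(G_i^\vee)>s$, and $\psi_i\to0$ as $i\to\infty$. For each $i$ the equality $\psi_i=\phi$ holds for at most one $t$, and only finitely many $i$ matter when $t$ stays in a compact interval. Also $\phi\to0$ and $\psi_0\to1$ as $t\to\infty$. So we may assume that $\psi_i\neq\phi$ for all $i$ and that $\psi_0>\phi$.

Put $J:=\{i\mid\psi_i<\phi\}$. It contains all $i\gg0$ and no $i\ll0$. If $\Hom(G_i,G_j)\neq0$, then $\psi_j\le\psi_i$. Since $H^0(\omega^{-1})\neq0$, it follows that $\tau J\subset J$.

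Suppose that $i\in J$ and $i+1\notin J$. Then $\Hom(G_i,G_{i+1})=0$, and we interchange these bundles in every period. We have $i+n\ell\in J$ for $n\ge0$, and $i+1+n\ell\notin J$ for $n\le0$. So this operation strictly decreases the finite number of pairs $i<j$ with $i\in J$ and $j\notin J$. After a reordering we therefore have $J=\{i\mid i>L\}$ for some $L$, and $L\ge0$ because $\psi_0>\phi$.

Now Lemma~\ref{compare} applies, and a positive multiple of $\theta$ is integral. Together with Lemma~\ref{large} it identifies sheaves in $\M(v)$ with $\theta$-semistable modules of dimension vector $\alpha$. The functor $\Phi$ and its inverse commute with base change, so this is an isomorphism of stacks. All choices were numerical.

\medskip
Let now $X=\PP^2$. Here $r^2\Delta=2rc_2-(r-1)c_1^2$, so the inequality in (\ref{plane}) says $L+\mu\ge r^2\Delta+4$. Consider the numerical wall of $v$ with $\beta_-=-L-\frac12$. With $x:=\mu-\beta_-$, its radius is
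$$\frac12\Bigl(x-\frac\Delta x\Bigr)>R(v).$$
So Lemma~\ref{large} applies along this wall.

Take $(s,t)$ on the wall close to the left endpoint. For $i\le L$ the bundle $\mo(-i)$ lies in the heart, so $\psi_i>1>\phi$. As $(s,t)$ tends to the endpoint, (\ref{charge}) gives $\phi\to1$ and $\psi_{L+1}\to0$. Thus $\psi_i<\phi$ for $i>L$, and Lemma~\ref{compare} applies.

The weight $\theta$ vanishes on $v$ and on the class $e^{\beta_-H}$ given by the endpoint of the wall. The dimension vector of the latter is $\frac18(3,-1,3)$. Moreover $\theta$ is negative on a skyscraper sheaf, whose dimension vector is $(1,1,1)$. These conditions determine $\theta$ up to a positive factor, and the vector in (\ref{plane}) satisfies them. This completes the proof.

\subsection{The flips}\label{s:flips}
Let $X=\PP^2$. Take any $\sigma=\sigma_{s,t}$ and the class $v$ of a $\sigma$-semistable object of phase $\phi\in(0,1)$. Line bundles are $\sigma$-stable, so the phases $\psi_i$ of $\mo(-i)[1]$ decrease from $2$ to $0$. Assume that none of them equals $\phi$, and define $L$ by $\psi_L>\phi>\psi_{L+1}$.

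Lemma~\ref{compare} identifies the stack of $\sigma$-semistable objects of class $v$ and phase $\phi$ with a stack of $\theta$-semistable $B$-modules. We may take $\theta$ integral, since only its signs on finitely many dimension vectors matter.

For such an object $E$, comparison of phases gives $H^q(E(i))=0$ for $q<0$ and $i\le L$. By (\ref{kos}) this implies that $\Gamma(E)$ is saturated. We also have $H^0(E(i))=0$ when $\psi_i>\phi+1$, and we use this in place of the last condition of Definition~\ref{dH}.

No other property of $\M(v)$ was used in the proofs of Proposition~\ref{strata} and of Main Theorem~\ref{main}~(2), (3). Hence they hold for this stack too, and so does (1) when $L\ge0$.

\end{document}
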